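\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CS}{\mathcal{C}(\mathcal{S})}
\newcommand{\CL}{\mathcal{C}(\mathfrak{L}_0)}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\epsilon}{\varepsilon}
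\renewcommand{\phi}{\varphi}

\begin{document}

\title[Schwarz reflections and the parabolic Tricorn]{Schwarz reflections and the parabolic Tricorn: a direct proof of the model and mating theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Lyubich, Makarov and Mukherjee proved that the Schwarz reflections generated by the cubic Chebyshev polynomial have the same abstract connectedness locus as the parabolic quadratic anti-rational maps, and that they lift to correspondences mating these maps with the abstract modular group. We give a short proof of these results. Two elementary formulas define a quasiconformal conjugacy between the external maps of the two families. The resulting surgery is reversible and its dilatation does not depend on the parameter. Compactness and one local perturbation lemma then give the homeomorphism of the models, with no study of the escape loci.
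\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A polynomial that is injective on a closed round disk turns the reflection in the boundary circle into an anti-holomorphic map on the image of the disk, called a \emph{Schwarz reflection}. Under iteration, such a map can resemble a group on one part of the sphere and a rational map on the rest. The same coexistence was found for holomorphic correspondences by Bullett and Penrose \cite{BP}, and was related to parabolic rational maps by Bullett and Lomonaco \cite{BL}.

In \cite{LLMM}, Lee, Lyubich, Makarov and Mukherjee studied the family $\mathcal S$ of Schwarz reflections $\sigma_a$ generated by $f(u)=u^3-3u$. They compared its connectedness locus $\CS$ with the \emph{parabolic Tricorn} $\CL$, a connectedness locus of quadratic anti-rational maps with a parabolic fixed point, by means of a straightening map $\chi$. Since $\chi$ need not be continuous, the comparison is made between certain quotients of the two loci (Definition~\ref{model_def}). The purpose of this paper is to give a simpler proof of their three main results.

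\begin{theorem}[Homeomorphism of The Models]\label{thmA}
The abstract connectedness loci $\widetilde{\CS}$ and $\widetilde{\CL}$ are homeomorphic.
\end{theorem}

The other two results concern the $2:2$ correspondence $\mathfrak C_a$ obtained by lifting $\sigma_a$ under $f$.

\begin{theorem}[Correspondences are Matings]\label{thmB}
For $a\in\CS$, the correspondence $\mathfrak C_a$ is a mating of $\chi(a)$ with $\Z/2\Z*\Z/3\Z$. That is, the sphere splits into two completely invariant sets; on the first, the grand orbits of $\mathfrak C_a$ are the orbits of this group, and on a part of the second, a branch of $\mathfrak C_a$ is hybrid conjugate to $\chi(a)$.
\end{theorem}

\begin{theorem}[Matings are Correspondences]\label{thmC}
Each $R\in\CL$ is mated with $\Z/2\Z*\Z/3\Z$ by exactly one correspondence $\mathfrak C_a$ with $a\in\CS$.
\end{theorem}

In \cite{LLMM}, Theorem~\ref{thmC} is proved for $R$ in the closure of the hyperbolic maps. The version above is due to Lyubich, Mazor and Mukherjee \cite{LMM1}, who treat all degrees.

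Let us recall what the known proofs involve. The straightening of \cite{LLMM} interpolates in an infinite strip with the help of Warschawski's theorem \cite{War}. The image of $\chi$ is then found by uniformizing the escape locus, landing parameter rays, counting critically pre-periodic parameters and perturbing parabolic ones. Theorem~\ref{thmA} further uses the structure of hyperbolic components and their boundaries, a classification of combinatorial classes, and a cohomological argument. In \cite{LMM1}, bijectivity of $\chi$ is obtained by exchanging external maps, as Douady and Hubbard did for polynomial-like maps \cite{DH}, and a second surgery is used to control the dependence on parameters. The required conjugacy of external maps has been constructed from Warschawski's theorem or from invariant arcs \cite{LMM1,BLLM}. Models for more general slices are built in \cite{LMM2} from parameter rays and puzzles.

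We also exchange external maps. The proof becomes short for three reasons.
\begin{enumerate}
\item In suitable coordinates, the fundamental domains of both external maps are bounded by straight rays, so the conjugacy can be written down.
\item This one surgery already controls the parameters, since the conjugacies it yields lie in a compact family. Hence $\chi$, and any modification of $\chi$ by deformations of bounded dilatation, is continuous up to quasiconformal conjugacy.
\item What remains is local, and concerns neutral parameters. It follows from a perturbation of the type introduced by Shishikura \cite{Sh}, combined with Sard's theorem.
\end{enumerate}
Several other ideas are borrowed. Taking limits of hybrid conjugacies goes back to \cite{DH}, and the use of normal families in Lemma~\ref{Y_lem} follows \cite{BLLM}. The roles of the \'Ecalle height and of the fixed point index on parabolic arcs are known from \cite{HS,MNS}. Correcting $\chi$ in the odd period components so that it matches indices is the plan of \cite{IM,LLMM}, and Lemma~\ref{psi_lem} and Section~\ref{corr_sec} condense arguments of \cite{LLMM}. No result of \cite{LLMM,LMM1,LMM2,BLLM} is assumed.

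The paper is organized as follows. Section~\ref{fam_sec} introduces the two families. Section~\ref{ext_sec} contains the explicit conjugacy, and Section~\ref{str_sec} the surgery. Neutral parameters are studied in Section~\ref{neu_sec}. Theorem~\ref{thmA} is proved in Section~\ref{model_sec}. Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{corr_sec}, which can be read directly after Section~\ref{str_sec}.

\section{The Two Families}\label{fam_sec}

\subsection{Classical Tools}
We freely use basic quasiconformal theory and the contents of \cite{Mi}, together with the following results.
\begin{enumerate}
\item[(T1)] A univalent map of a disk that has a limit along a curve ending at a boundary point has the same non-tangential limit there \cite{Po2}.
\item[(T2)] A homeomorphism of $\widehat\C$ that is the identity on a compact set and quasiconformal off it is quasiconformal, and conformal a.e.\ on that set \cite[Chapter~I, Lemma~2]{DH}.
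\item[(T3)] If all critical points of a rational map lie in attracting or parabolic basins, then its Julia set has zero area (see \cite[Theorem~3.9]{Mc}).
\item[(T4)] Let all critical points of a rational map lie in parabolic basins, and let $\Psi$ be a quasiconformal conjugacy to another rational map. Suppose that $\Psi$ is conformal on the basin of every cycle of petals that attracts more than one critical value. Then $\Psi$ agrees on the Julia set with a M\"obius map. This is \cite[Theorem~6.2]{MS}, since the remaining basins contribute thrice punctured spheres.
\item[(T5)] Let $\phi$ uniformize a simply connected, completely invariant parabolic basin. At each periodic boundary point of the associated Blaschke product, $\phi$ has a radial limit, which is a repelling or parabolic periodic point. Every repelling periodic point arises in this way \cite{Po1,Pe}; see also \cite{Pr}.
\end{enumerate}

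The basin of an invariant attracting direction of an anti-holomorphic map $g$ carries a Fatou coordinate $\zeta$ with $\zeta\circ g=\overline\zeta+\frac12$, unique up to a real constant \cite{HS}. The number $\im\zeta$ is the \emph{\'Ecalle height}. The map $x+iy\mapsto x+i(y+t\cos2\pi x)$ commutes with $\overline\zeta+\frac12$. Pulling its Beltrami coefficient back to the basin and integrating raises the height of a point with $\re\zeta=0$ by $t$. We call this deformation a \emph{shear}. Its dilatation depends only on $t$, and tends to $1$ as $t\to0$.

\subsection{Schwarz Reflections}
Let $f(u)=u^3-3u$. Its finite critical points are $\pm1$, and $f^{-1}(\pm2)=\{\mp1,\pm2\}$. For $a\ne1$, let $\Delta_a=\{|u-a|<|1-a|\}$, and let $\iota_a$ be the reflection in $\partial\Delta_a$. We call $a$ \emph{admissible} if $f$ is injective on $\overline{\Delta_a}$, and then set
$$
\Omega_a=f(\Delta_a),\qquad \sigma_a=f\circ\iota_a\circ(f|_{\overline{\Delta_a}})^{-1},\qquad T_a^0=\widehat\C\setminus(\Omega_a\cup\{-2\}).
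$$
The \emph{tiling set} is $T_a^\infty=\bigcup_{n\ge0}\sigma_a^{-n}(T_a^0)$, and its complement is the \emph{non-escaping set} $K_a$. Put
$$
X=\{a\text{ admissible}:2\in K_a\},\qquad \CS=\{a\in X:\re a<4\}.
$$
For $a\in X$ we have $2\in\Delta_a$, that is, $\re a>\frac32$. So $\CS$ is the locus of \cite{LLMM}.

The proper map $\sigma_a:\sigma_a^{-1}(\Omega_a)\to\Omega_a$ has no critical value other than $2$. Hence an attracting or parabolic cycle in $\Omega_a$ attracts $2$, and forces $a\in X$. Indeed, otherwise the local inverse of its Koenigs or Fatou coordinate would extend to a bounded entire function.

Near $u=1$ we use the coordinate $w=(a-1)/(u-1)$, in which $\Delta_a=\{\re w>\frac12\}$ and $\iota_a(w)=1-\overline w$. Since $f(1+\epsilon)=-2+3\epsilon^2+\epsilon^3$, the local deck involution of $f$ is
\begin{equation}\label{deck}
j(w)=-w+\frac{a-1}3+\frac{(a-1)^3}{27w^2}+O(w^{-3}).
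\end{equation}
If $a$ is admissible, then $\re j(\frac12+iy)<\frac12$ for large $y$. So $\re a\le4$, and in case of equality $\re\big((a-1)^3\big)\ge0$. Therefore
\begin{equation}\label{segment}
X\setminus\CS\subset\mathcal I:=\{\re a=4,\ |\im a|\le\sqrt3\}.
\end{equation}

We now describe the model for the tiling set. In the upper half-plane $\HH$, let $\Pi$ be the closed ideal triangle with vertices $-1,0,\infty$. Let $\tau(x)=-1/(x+1)$ be its rotation about $\omega=e^{2\pi i/3}$, and let $\iota(x)=-\overline x$. Set $\cQ=\HH/\langle\tau\rangle$ and $\cQ_0=\Pi/\langle\tau\rangle$. The quadrant $\{\re x\ge0\}$ embeds in the conformal disk $\cQ$, and we regard it as a subset. The \emph{external map} $\rho$ sends a point $x$ of the quadrant to the class of $\iota(x)$. The set $\cQ_n=\bigcup_{k\le n}\rho^{-k}(\cQ_0)$ lifts to the ideal polygon $\Pi_n$ formed by the Farey triangles within $n$ steps of $\Pi$. These polygons exhaust $\HH$.

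\begin{lemma}[Uniformization of The Tiling Set]\label{psi_lem}
For $a\in X$, there is a unique conformal isomorphism $\psi_a:\cQ\to T_a^\infty$ with $\psi_a(\cQ_0)=T_a^0$ and $\psi_a(\omega)=\infty$. It conjugates $\rho$ to $\sigma_a$, and lifts to an isomorphism $\widetilde\psi_a:\HH\to f^{-1}(T_a^\infty)$ with $\widetilde\psi_a\circ\iota=\iota_a\circ\widetilde\psi_a$. The map $\widetilde\psi_a$ has non-tangential limits at $0$, $1$ and $\infty$.
\end{lemma}

\begin{proof}
On $\cQ_0$, the map must be the Riemann map sending $\omega$ to $\infty$ and the ideal vertex to $-2$. Suppose it has been extended to a homeomorphism $\psi$ from $\cQ_n$ onto $E_n=\bigcup_{k\le n}\sigma_a^{-k}(T_a^0)$, conformal inside. As $\pm2\notin E_n$, both $\Pi_n\to\cQ_n$ and $f:f^{-1}(E_n)\to E_n$ are triple covers with a single, totally ramified, branch point. So $\psi$ lifts to a homeomorphism $\widetilde\psi:\Pi_n\to f^{-1}(E_n)$. We choose the lift that equals $(f|_{\overline{\Delta_a}})^{-1}\circ\psi$ on $\Pi_n\cap\{\re x\ge0\}$. It then maps $\Pi_n\cap\{\re x\le0\}$ onto $f^{-1}(E_n)\setminus\Delta_a$. Hence $f\circ\iota_a\circ\widetilde\psi\circ\iota$ is a homeomorphism from $\rho^{-1}(\cQ_n)$ onto $\sigma_a^{-1}(E_n)$, and it extends $\psi$ to $\cQ_{n+1}$. Induction gives $\psi_a$ and $\widetilde\psi_a$.

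Along $\Pi$, the map $f\circ\widetilde\psi_a$ tends to $-2$ at each vertex, so $\widetilde\psi_a$ has limits there. The last claim follows from the symmetry $\iota$ and (T1).
\end{proof}

\subsection{Parabolic Anti-rational Maps}
Consider the maps
$$
R(z)=c\,(\overline z+1/\overline z)+A,\qquad c\ne0,
$$
whose critical points are $\pm1$. The \emph{parabolic Tricorn} $\CL$ consists of those for which $\infty$ is a simple parabolic point of $R^{\circ2}$, its basin contains $1$ but not $-1$, and $R(1)$ has \'Ecalle height $0$.

The external map of this family is $B(z)=1/\overline z-\overline z$ on $\HH$. It has the critical point $i$, and $B^{\circ2}(z)=z-2/z+O(z^{-3})$. The half-plane is the basin of the upward direction at $\infty$, and $i$ has height $0$ by symmetry. Let $\Sigma=\{z\in\HH:\frac\pi4\le\arg z\le\frac{3\pi}4\}$.

Let $Y$ be the set of maps $R$ such that $R^{\circ n}(1)\to\infty$ and there is a univalent $\phi_R:\HH\to\C$ with $\phi_R\circ B=R\circ\phi_R$ and $\phi_R(i)=1$. We write $K_R=\widehat\C\setminus\phi_R(\HH)$.

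\begin{lemma}[The Space $Y$]\label{Y_lem}
1) For $R\in Y$, we have $|c|=1$, the map $\phi_R$ is unique, and its image is the whole basin of one attracting direction at $\infty$.

2) $\CL$ is the open subset of $Y$ where the parabolic point $\infty$ is simple.

3) $Y$ is compact. The map $\phi_R$ depends continuously on $R$, locally uniformly on $\HH$ and uniformly on $\Sigma$ (in the spherical metric). It tends to $0$ and $\infty$ as $z$ tends to $0$ and $\infty$ in $\Sigma$.
\end{lemma}

\begin{proof}
1) Since $\phi=\phi_R$ omits the pole $0$, Koebe's theorem gives $|\phi'/\phi|\le4/\im z$. Thus, with a universal constant,
\begin{equation}\label{koebe}
R^{\circ2}(\phi(z))/\phi(z)=1+O(|z|^{-2})\qquad\text{as }z\to\infty\text{ in }\Sigma.
\end{equation}
Along the orbit of $i$ this gives $|c|=1$. From $B(-1/z)=B(z)$ we get $\phi(-1/z)=1/\phi(z)$, so $\phi(\HH)$ is completely invariant. By Montel's theorem it lies in the basin of one attracting direction. Now $\phi$ induces a holomorphic injection between the \'Ecalle cylinders of $B^{\circ2}$ and $R^{\circ2}$. Such a self-map of $\C/\Z$ is an isomorphism. Hence $\phi(\HH)$ is the whole basin, and $R(1)$ has height $0$. The values at $i$ and $B(i)=2i$ determine $\phi$.

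2) One inclusion follows from 1). For the other, let $R\in\CL$, and normalize the Fatou coordinates of $R$ and $B$ to vanish at the only critical point in the basin. Each maps a petal containing the critical value conformally onto the right half-plane \cite[\S10]{Mi}. This gives a conjugacy between the petals that matches the critical values. It lifts under the branched double covers $B$ and $R$ to the successive pre-images of the petals, and we obtain $\phi_R$.

3) Let $R_n\in Y$. The maps $\phi_n=\phi_{R_n}$ are locally uniformly bounded, and $R_n(1)=\phi_n(2i)$. So along a subsequence, $\phi_n\to\phi$ and $R_n\to R$. If $\phi$ were constant, $1$ would be a super-attracting fixed point of $R$, and its orbit under $R_n$ would be bounded. So $\phi$ is univalent.

Take any large $M$, so that $R^{\circ2}$ has no fixed point of modulus $M$. By \eqref{koebe}, there is $r$ such that $\phi_n(\Sigma\cap\{|z|\ge r\})$ misses the circle of radius $M$ for all large $n$. This set is connected and unbounded, so it lies outside the circle. Hence $\phi\to\infty$ in $\Sigma$, so that $R\in Y$, and the convergence is uniform near $\infty$ in $\Sigma$. The identity $\phi_n(-1/z)=1/\phi_n(z)$ handles the vertex $0$.
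\end{proof}

\subsection{The Abstract Connectedness Loci}
Let $\cC$ be either $\CS$ or $\CL$, and let $g_p$ be the map with parameter $p$. By a \emph{cycle} we mean a cycle in $K_p$ other than the marked fixed point $-2$ or $\infty$. Let $\Hyp_n\subset\cC$ be the set of parameters with an attracting cycle of period $n$. For odd $k$, let $\Par_k\subset\cC$ be the set of those with a cycle of period $k$ made of double fixed points of $g_p^{\circ2k}$. A \emph{parabolic arc} is the curve in $\Par_k$ obtained from one parameter by shearing in the basin of this cycle. Its \emph{non-bifurcating sub-arc} consists of the points that are not on the boundary of a component of $\Hyp_{2k}$.

Two pre-periodic points of $\rho$ (or $B$) on the ideal boundary circle are related in the \emph{lamination} of $p$ if the corresponding rays land together. By (T1), this just means that $\psi_a$ (or $\phi_R$) has equal limits along some curves ending at the two points. A \emph{combinatorial class} consists of all parameters with a given lamination. It is \emph{periodically repelling} if all cycles of all its members are repelling.

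\begin{definition}[Abstract Loci, after \cite{LLMM}]\label{model_def}
The spaces $\widetilde{\CS}$ and $\widetilde{\CL}$ are the quotients of $\CS\cup\mathcal I$ and $\overline{\CL}$ in which the closure of each of the following sets is collapsed to a point:
\begin{enumerate}
\item each periodically repelling combinatorial class,
\item the non-bifurcating sub-arc of each parabolic arc,
\item the complement of $\cC$.
\end{enumerate}
\end{definition}

\section{An Explicit Conjugacy between The External Maps}\label{ext_sec}

\begin{lemma}[External Conjugacy]\label{E_lem}
There is a quasiconformal homeomorphism $\cE:\HH\to\cQ$ with $\cE\circ B=\rho\circ\cE$ on $\HH\setminus\Sigma$. The set $\cE(\Sigma)$ is the projection of a closed subset of $\HH$ that approaches $\partial\HH$ only at $0,1,\infty$, and does so non-tangentially.
\end{lemma}

\begin{proof}
Let $P=\{z\in\HH:\re z^2\le-2\}$ and $V=\HH\setminus P$. Since $\overline{B(z)}^2=z^2-2+z^{-2}$, we have $B^{-1}(P)=\Sigma$. The critical value $2i$ lies in $P$, so $B$ maps each of the sectors $U_+=\{0<\arg z<\frac\pi4\}$ and $U_-=\{\frac{3\pi}4<\arg z<\pi\}$ bijectively onto $V$.

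The surface $\cQ$ is the double of $D=\{x\in\HH:|x|\ge1,\ \re x\ge-\frac12\}$, with the symmetry $x\mapsto1/\overline x$. This symmetry commutes with $\rho$. Let $V'=\{0<\arg x<\frac\pi4\}$ and $U_+'=1+V'$, and let $U_-'$ be the mirror image of $U_+'$. On $U_+'$ we have $\rho(x)=\tau\iota(x)=1/(\overline x-1)$. So $\rho$ maps each of $U_\pm'$ bijectively onto $V'$.

We first define $\cE$ on the right half of $\Sigma$. In the coordinate $t=z^2$ this is the second quadrant, cut by $\partial P$ along the line $\re t=-2$. Put $\ee=e^{i\pi/4}$, and define $\ell$ on $[0,\infty)$ by $\ell(r-1/r)=r-1$ for $r\ge1$. Then $\frac12\le\ell'\le1$ and $|\ell(y)-y|\le1$. For $0\le s\le1$, $y\ge0$ and $r\ge1$, set
\begin{align}
\cE&=e^{i\pi s/4}+\ee\,\big((1-s)y+s\,\ell(y)\big)&&\text{at }t=-2s+iy,\label{strip}\\
\cE&=r\exp i\Big((1-s)\frac\pi4+s\arccos\frac{-1}{2r}\Big)&&\text{at }t=v-2+\frac1v,\quad v=ire^{i\pi s/2}.\label{petal}
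\end{align}
Both formulas give $r\ee$ at $t=-2+i(r-1/r)$.

In \eqref{strip}, the imaginary part of $\cE/\ee$ depends only on $s$, with derivative in $[\frac12,1]$. The real part has $y$-derivative in $[\frac12,1]$ and bounded $s$-derivative. So \eqref{strip} maps the half-strip quasiconformally onto $(D\cap\overline{V'})\setminus U_+'$. In \eqref{petal}, $v$ is a conformal coordinate on the quadrant $\re t\le-2$, and $|\cE|=|v|$. The $s$-derivative of $\arg\cE$ lies in $[\frac\pi4,\frac{5\pi}{12}]$, and its derivative in $\log r$ is bounded. So \eqref{petal} maps this quadrant quasiconformally onto $D\setminus V'$.

The imaginary $z$-axis goes onto $\partial D\cap\HH$. Hence the rule $\cE(-\overline z)=1/\overline{\cE(z)}$ extends $\cE$ to a quasiconformal homeomorphism
$$
\Sigma\to\cQ\setminus(U_+'\cup U_-'),\qquad\text{with }\cE(P)=\cQ\setminus V'.
$$
At the point $z=\sqrt r\,\ee$ of $\partial U_+$, for any $r>0$, the formulas give $\cE(z)=1+r\ee$ and $\cE(B(z))=\ee/r=\rho(\cE(z))$. By symmetry, the conjugacy relation holds on $\partial U_-$ too.

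We can therefore extend $\cE$ continuously to $B^{-n}(\Sigma)$, $n=1,2,\dots$, by the rule $\cE=(\rho|_{U_\pm'})^{-1}\circ\cE\circ B$ on $U_\pm$. Every $B$-orbit enters the interior of $\Sigma$, and every $\rho$-orbit leaves $U_+'\cup U_-'$. So we obtain a continuous bijection $\HH\to\cQ$, hence a homeomorphism. Pulling back does not change the dilatation, and the seams are analytic arcs, so $\cE$ is quasiconformal. The last claim is clear from the shapes of $D$ and $U_+'$.
\end{proof}

We fix $\cE$, and denote its dilatation by $L_0$. Its boundary extension conjugates $B$ to $\rho$ on the ideal boundary circles.

\section{Straightening and Its Inverse}\label{str_sec}

A \emph{hybrid conjugacy} from $R\in Y$ to $\sigma_a$ is a quasiconformal map of $\widehat\C$ that sends $K_R$ onto $K_a$, is conformal a.e.\ on $K_R$, and conjugates the two maps near all but finitely many points of $K_R$. (The hybrid conjugacies of \cite{LLMM} are defined between quasidisks, so they extend to maps of this kind.) We will mostly work with conjugacies that are prescribed outside $K_R$.

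\begin{definition}[Links]
A \emph{link} from $R\in Y$ to $a\in X$ is a quasiconformal homeomorphism $\Phi$ of $\widehat\C$ such that
$$
\Phi\circ\phi_R=\psi_a\circ\cE\ \text{ on }\HH,\qquad\Phi\circ R=\sigma_a\circ\Phi\ \text{ on }K_R.
$$
It is \emph{hybrid} if it is conformal a.e.\ on $K_R$.
\end{definition}

A link conjugates $R$ to $\sigma_a$ on the open set $U_R=\widehat\C\setminus\overline{\phi_R(\Sigma)}$, which contains $K_R\setminus\{0,\infty\}$. In particular, it matches the critical points in $K_R$ and $K_a$, and so
\begin{equation}\label{norm}
\Phi(\infty)=-2,\qquad\Phi(R(1))=\infty,\qquad\Phi(R(-1))=2.
\end{equation}
A hybrid link is a hybrid conjugacy of dilatation $L_0$.

\begin{proposition}[Surgery]\label{surgery}
1) Let $R\in Y$, and let $\nu$ be an $R$-invariant Beltrami coefficient on $K_R$. There is a unique link from $R$ to some $a\in X$ with coefficient $\nu$ on $K_R$.

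2) Let $a\in X$. There is a unique hybrid link from some $R\in Y$ to $a$.
\end{proposition}

\begin{proof}
1) Extend $\nu$ by the coefficient of $\cE\circ\phi_R^{-1}$, and let $\Phi$ be the integrating map satisfying \eqref{norm}. This is the only candidate. The map $\psi=\Phi\circ\phi_R\circ\cE^{-1}$ is conformal on $\cQ$, and $\psi(\omega)=\infty$. Since $\cE^{-1}(\cQ_0)\subset P$, Lemma~\ref{Y_lem} shows that $\psi(\cQ_0)\cup\{-2\}$ is a closed Jordan disk. Let $\Omega$ be its complement.

Define $\sigma$ on $\overline\Omega$ as $\Phi R\Phi^{-1}$ on $\Phi(K_R)$, and as $\psi\rho\psi^{-1}$ elsewhere. By Lemma~\ref{E_lem}, $\sigma=\Phi R\Phi^{-1}$ on all of $\Phi(U_R)$. So away from the two points $-2$ and $\Phi(0)$, the map $\sigma$ is continuous, anti-holomorphic in $\Omega$, and the identity on $\partial\Omega$. Take a Riemann map $g:\D\to\Omega$ with $g(1)=-2$, and extend it by $g(z)=\sigma(g(1/\overline z))$. The extension is meromorphic off two points and has bounded valence, so it is rational.

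The only $\rho$-pre-image of $\omega$ is $\iota(\omega)$, with local degree three. So $g$ has a single pole, which is triple. The critical point $\Phi(-1)$ of $\sigma$ shows that $2$ is a critical value of $g$. Moreover $g'(1)=0$. Indeed, if $z\in\D$ tends to $1$ with $g(z)\in\Phi(K_R)$, then $g(1/\overline z)$ tends to $-2$ within $\Omega$, so this value is also taken in $\D$ near $1$. A cubic polynomial with critical values $\pm2$ is $f$ composed with an affine map. Thus $g=f\circ M$ for a M\"obius map $M$, and $M(\D)$ is a bounded disk with $M(1)=1$ on its boundary, say $\Delta_a$. Then $\sigma=\sigma_a$ and $K_a=\Phi(K_R)\ni2$. So $a\in X$, and $\psi=\psi_a$ by Lemma~\ref{psi_lem}.

2) Put $\eta=\psi_a\circ\cE$. Let $G=\sigma_a$ on $K_a$, and $G=\eta B\eta^{-1}$ on $T_a^\infty$. Then $G=\sigma_a$ off $\eta(\Sigma)$. By Lemmas~\ref{psi_lem} and~\ref{E_lem}, the closure of $\eta(\Sigma)$ meets $K_a$ in a finite set, and $G$ is anti-quasiregular off that set. It preserves the coefficient that vanishes on $K_a$ and equals that of $\eta^{-1}$ on $T_a^\infty$. Let $\Phi^{-1}$ integrate this coefficient, with $\Phi(\infty)=-2$, $\Phi(0)=f(\iota_a(-2))$ and $\Phi(1)=\eta(i)$. Again this is the only candidate.

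The map $R=\Phi^{-1}G\Phi$ has bounded valence, so its finitely many singularities are removable. (The values there are the given ones, as $G$ is continuous on the continuum $K_a$.) The univalent map $\Phi^{-1}\circ\eta$ conjugates $B$ to $R$ on a completely invariant domain. So $R$ has degree two, with poles $0,\infty$ and a critical point at $1$. Finally, $\cE(B^{\circ n}(i))$ tends to the ideal vertex within $\cQ_0$, so $R^{\circ n}(1)\to\infty$. Thus $R\in Y$.
\end{proof}

Hybrid links therefore define a bijection $\chi:X\to Y$, the \emph{straightening map}.

\begin{theorem}[Straightening]\label{straightening}
For $a\in X$, the map $\chi(a)$ is the only member of $Y$ that is hybrid conjugate to $\sigma_a$. Moreover, $\chi(\CS)=\CL$.
\end{theorem}

\begin{proof}
If $R'\in Y$ is hybrid conjugate to $\sigma_a$, we get a hybrid conjugacy $\Psi$ from $R'$ to $R=\chi(a)$. Consider the quasiconformal self-map $g=\phi_R^{-1}\Psi\phi_{R'}$ of $\HH$. Almost all radial limits of $\phi_{R'}$ exist and avoid any given finite set, so $g$ commutes with $B$ on $\partial\HH$. The fixed points of $B$ are $\infty$ and the repelling points $\pm1/\sqrt2$. Being bi-H\"older, $g$ fixes the parabolic one. It then fixes each finite set $B^{-n}(\infty)$ pointwise, so it is the identity on $\partial\HH$. Consequently, $g$ moves points by a bounded hyperbolic distance, and $\phi_{R'}g^{-1}\phi_{R'}^{-1}$ extends continuously by the identity on $K_{R'}$. By (T2), the map equal to $\Psi$ on $K_{R'}$ and to $\phi_R\phi_{R'}^{-1}$ elsewhere is conformal. It fixes $0,1,\infty$, so $R'=R$.

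By Lemma~\ref{Y_lem}, $R\notin\CL$ if and only if some orbit in $K_R$ tends to $\infty$ without landing there. Under the link, such orbits correspond to orbits of
$$
j\circ\iota_a(w)=\overline w+(a-4)/3+O(w^{-2})
$$
that tend to $\infty$ in $\{\re w>\frac12\}$. If $\re a<4$, there are none. If $\re a=4$, the second iterate is $w+O(w^{-2})$. It is not the identity, since $R$ has only countably many periodic points. So it has at least three equally spaced attracting directions, and one of them points into the open right half-plane.
\end{proof}

In particular, on $\CS$ our map $\chi$ is the one defined in \cite{LLMM}.

\begin{proposition}[Compactness of Links]\label{compact}
Let $\Phi_n$ be $L$-quasiconformal links from $R_n$ to $a_n$. Along a subsequence, $R_n\to R\in Y$, $a_n\to a\in X$, and $\Phi_n$ converges uniformly to an $L$-quasiconformal link from $R$ to $a$. In particular, $X$ is compact.
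\end{proposition}

\begin{proof}
By Lemma~\ref{Y_lem} and \eqref{norm}, we may assume that $R_n\to R$ and $\Phi_n\to\Phi$. The map $\Phi\phi_R\cE^{-1}=\lim\psi_{a_n}$ is conformal. Compact subsets of $U_R$ eventually lie in $U_{R_n}$, so $\Phi R\Phi^{-1}=\lim\sigma_{a_n}$ is anti-holomorphic on $\Phi(U_R)$. Hence $\Phi$ is one of the links constructed in Proposition~\ref{surgery}(1); let $a$ be its target.

Now $f(a_n)=\psi_{a_n}(\iota(\omega))\to f(a)$. Any compact subset of $\Omega_a$ eventually lies in $\Omega_{a_n}$. The branches $(f|_{\Delta_{a_n}})^{-1}$ and $(f|_{\Delta_a})^{-1}$ eventually agree on it, because both fix $2$. So $a_n\to a$.
\end{proof}

Call $R,R'\in Y$ \emph{$L$-equivalent} if there is an $L$-quasiconformal conjugacy $\Psi$ between them with $\Psi\circ\phi_R=\phi_{R'}$, and \emph{equivalent} if this holds for some $L$. We transfer these notions to $X$ by $\chi$. Links and equivalences preserve laminations, membership in $\cC$, and the topological types of cycles. We record two properties.
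\begin{enumerate}
\item[(A)] For $L\ge L_0$, the set of pairs $(a,R)$ such that $R$ is $L$-equivalent to $\chi(a)$ is compact. Indeed, these are the pairs joined by an $L$-quasiconformal link.
\item[(B)] Two $L$-equivalent maps are joined by a path of pairwise $L$-equivalent maps in $Y$. To get it, integrate $t\mu$ for $0\le t\le1$, where $\mu$ is the coefficient of $\Psi$.
\end{enumerate}

\section{Neutral Parameters}\label{neu_sec}

By (A), $\chi$ can only be discontinuous at parameters whose equivalence class is not a point. We now examine these classes. Throughout, $k$ is odd.

\subsection{Continuity of $\chi$}
Suppose that $p_n\to p$ in $\cC$, and that $g_p$ has an attracting or parabolic cycle $O$. Then
\begin{equation}\label{cycles}
\text{non-repelling cycles of $g_{p_n}$ of bounded period converge to $O$.}
\end{equation}
Indeed, in $\CL$ they cannot approach $\infty$, which is a double fixed point of every even iterate of all the maps involved. As $O$ attracts $-1$, all other cycles of $g_p$ are repelling. Proposition~\ref{compact} transfers the statement to $\CS$.

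\begin{lemma}\label{cont}
The map $\chi$ is a homeomorphism between the sets $\Hyp_n$ of the two families, and between their sets $\Hyp_k\cup\Par_k$.
\end{lemma}

\begin{proof}
By Proposition~\ref{compact}, it suffices to show that if $R_m\to R$ within one of these sets, then a limit of the hybrid links of $R_m$ is hybrid. By (T3), it is enough that compact subsets of the basin of the non-repelling cycle of $R$ eventually lie in $K_{R_m}$. This is clear if the cycle is attracting.

Otherwise, by \eqref{cycles}, there are converging affine coordinates centered on the non-repelling cycles in which $R_m^{\circ2k}(z)=\lambda_mz+z^2+O(z^3)$. As $R_m^{\circ k}$ is anti-holomorphic, $\lambda_m$ is real; also $\lambda_m\le1$ and $\lambda_m\to1$. For $w=-1/z$, the map is $w/\lambda_m+1/\lambda_m^2+O(1/w)$. So a fixed half-plane $\{\re w>M\}$ is invariant for all large $m$, and lies in $K_{R_m}$. Every orbit in the basin enters it.
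\end{proof}

\subsection{Perturbation}
Let $p_0\in\cC$ have a neutral cycle $O$. Let $N$ be a small ball about $p_0$ in the ambient space, which is the $a$-plane or the space $\{(c,A):|c|=1\}$.

\begin{lemma}[Realizing Perturbations]\label{perturb}
There are maps $g_{p,\epsilon}$, for $p\in N$ and small $\epsilon\in\R^2$, with the following properties.

1) Near $O$ they are anti-holomorphic and depend smoothly on $(p,\epsilon)$, and $g_{p,0}=g_p$. The $3$-jet of $g_{p_0,\epsilon}-g_{p_0}$ along $O$ is any prescribed linear function of $\epsilon$.

2) If $g_{p,\epsilon}$ has an attracting cycle near $O$, then a parameter $\pi(p,\epsilon)\in\cC$ has a cycle with the same period and multiplier. The map $\pi$ is continuous, and $\pi(p,\epsilon)\to p$ as $\epsilon\to0$ if $p\in\cC$.
\end{lemma}

\begin{proof}
For Schwarz reflections, replace $f$ by $f_\epsilon=f+\beta q_\epsilon$ in the definition of $\sigma_a$. Here $\beta$ is a smooth compactly supported function equal to $1$ on a large disk, and $q_\epsilon$ is a polynomial depending linearly on $\epsilon$. It vanishes to order four at $1$ and at the points of $\Delta_{p_0}$ over $O$, and has the appropriate jets at their reflections. The deck involution of $f_\epsilon$ at $1$ is still $-w+(a-1)/3+O(1/w)$. As $\re a<4$, the map $f_\epsilon$ is injective on $\overline{\Delta_a}$ in a uniform neighborhood of $1$. Since $f'\ne0$ elsewhere on $\overline{\Delta_{p_0}}$, it is injective on all of $\overline{\Delta_a}$ for $(a,\epsilon)$ near $(p_0,0)$.

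Pull the standard structure back from the exterior of $f_\epsilon(\Delta_a)$ by the iterates of $g_{a,\epsilon}$, and keep it on the non-escaping set. Only the last step of an orbit can be non-conformal, so we get an invariant coefficient $\mu$ of norm $O(|\epsilon|)$. Then $f_\epsilon^*\mu$ is $\iota_a$-invariant. Let $\Phi$ and $\widetilde\Phi$ integrate $\mu$ and $f_\epsilon^*\mu$, sending the critical values and points of $f_\epsilon$ to those of $f$. Then $\Phi f_\epsilon\widetilde\Phi^{-1}=f$ and $\widetilde\Phi\iota_a\widetilde\Phi^{-1}=\iota_{\widetilde\Phi(a)}$. We set $\pi(a,\epsilon)=\widetilde\Phi(a)$.

For anti-rational maps, choose a small disk about a point $z_0$ in an attracting petal of $\infty$, which each orbit visits at most once. Let $g_{R,\epsilon}=R+\beta\,\overline{q_\epsilon}$. Now $q_\epsilon$ is a polynomial in $1/(z-z_0)$ without constant term, and $\beta$ is $0$ near $z_0$ and $1$ outside the disk. On a deeper petal, take the coefficient of the shear that restores the height $0$ of the critical orbit converging to $\infty$. Pull it back over the basin, and extend it by zero to an invariant coefficient $\mu$. If $R\in\cC$, then $\|\mu\|_\infty\to0$ as $\epsilon\to0$. Conjugating by the normalized integrating map gives $\pi(R,\epsilon)$.

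In both cases, $\mu$ vanishes on the basin of the attracting cycle. So the multiplier is preserved, and the cycle attracts the free critical value, whence $\pi(p,\epsilon)\in\cC$. At almost every point that escapes (or lies in the basin of $\infty$), and at every point of the attracting basin, $\mu$ depends continuously on $(p,\epsilon)$. The remaining points form a quasiconformal image of a Julia set as in (T3), which has zero area. Hence $\pi$ is continuous.
\end{proof}

In two cases, we attach to maps near $g_{p_0}$ a smooth invariant $m\in\R^2$, and a convex open set $\cW$ of values of $m$ that give an attracting cycle of even period.

\smallskip
\noindent\textbf{Case 1: $O$ is irrationally neutral.} Then its period is even. Let $m$ be the multiplier of its continuation, at a marked point, and let $\cW=\D$. Multiplying the derivative at one point of $O$ by $1+\epsilon$, $\epsilon\in\C$, makes $\partial m/\partial\epsilon$ invertible.

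\smallskip
\noindent\textbf{Case 2: $p_0\in\Par_k$.} Let $G$ be the $k$-th iterate of a nearby map. Near a marked point of $O$, the map $G^{\circ2}$ has two fixed points, with multipliers $\lambda_1,\lambda_2$. Put $m=(\kappa,\delta)$, where
$$
\kappa=\frac1{2\pi i}\oint\frac{dz}{z-G^{\circ2}(z)},\qquad\delta=(1-\lambda_1)(1-\lambda_2).
$$
If $\delta\ne0$, then $\kappa=\frac1{1-\lambda_1}+\frac1{1-\lambda_2}$; if $\delta=0$, then $\kappa$ is the fixed point index. The multipliers are real if $G$ fixes the two points, and conjugate if it swaps them. So $\kappa$ and $\delta$ are real, and the numbers $1-\lambda_i$ are the roots of $x^2-\kappa\delta x+\delta$. If $\delta<0$, then $G$ has an attracting and a repelling fixed point. If $\delta>0$ is small, then $G$ has a $2$-cycle with $|\lambda_i|^2=1+(1-\kappa)\delta$. Let $\cW=\{\kappa>1,\ \delta>0\}$. By \eqref{cycles}, near $p_0$ in $\cC$ we have
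\begin{equation}\label{tri}
\Hyp_k=\{\delta<0\},\qquad\Par_k=\{\delta=0\},\qquad\Hyp_{2k}=\{m\in\cW\}.
\end{equation}

In an affine coordinate, $g_{p_0}^{\circ k}(z)=\overline z+b_2\overline z^2+b_3\overline z^3+\cdots$. Its second iterate is $z+bz^2+b'z^3+\cdots$, where $b=2\re b_2\ne0$ and $b'=2\re b_3+2|b_2|^2$, and $\kappa=b'/b^2$. Perturb the last step of the cycle so as to add $\epsilon_1+\epsilon_2\overline z^3$ to this $3$-jet. At $(p_0,0)$ we get $\partial\delta/\partial\epsilon_1=8b$, $\partial\delta/\partial\epsilon_2=0$ and $\partial\kappa/\partial\epsilon_2=2/b^2$. So $\partial m/\partial\epsilon$ is again invertible.

\begin{lemma}[Local Inverse of $m$]\label{section}
In both cases, there is a continuous map $s$ from the part of $\cW$ near $m(p_0)$ to a set $\Hyp_n$ (with $n=2k$ in Case~2) such that
$$
p=\lim_{v\to m(p)}s(v)\qquad\text{for all $p\in\cC$ near $p_0$ with }m(p)\in\overline\cW.
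$$
In particular, $m$ is injective on the set of such $p$.
\end{lemma}

\begin{proof}
The implicit function theorem gives a smooth $\epsilon(p,v)$ such that $g_{p,\epsilon(p,v)}$ has invariant $v$, and $\epsilon(p,m(p))=0$. For $v\in\cW$, put $s(p,v)=\pi(p,\epsilon(p,v))$. It suffices to show that this does not depend on $p$.

The multiplier of an attracting cycle of even period is locally a smooth function of $a\in\C$. By Sard's theorem, almost every multiplier occurs for only countably many parameters of $\CS$. As $\chi$ is a bijection preserving attracting multipliers, the same holds in $\CL$. So for almost every $v$, the connected set $s(N,v)$ is countable, hence a point. By continuity, this is so for every $v$.
\end{proof}

\subsection{The Equivalence Classes}

\begin{proposition}[Rigid and Repelling Parameters]\label{rigid}
Let $R\in\CL$.

1) If $R$ has a neutral cycle and lies in no $\Par_k$, then it is equivalent only to itself.

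2) If all cycles of $R$ are repelling, then its combinatorial class is periodically repelling.
\end{proposition}

\begin{proof}
1) Suppose that the cycle is irrationally neutral, and consider a path as in (B). The coefficient $t\mu$ is $R^{\circ2}$-invariant for complex $t$ too. The multiplier of the deformed cycle is holomorphic in $t$ and has modulus one, so it is constant. By Lemma~\ref{section}, the path is locally constant.

If the cycle is parabolic, then its period is even or it has at least two petals at each point. Either way, $R^{\circ2}$ has at least two cycles of petals in $K_R$. It has only two critical values in $K_R$, so each cycle of petals attracts exactly one. By (T4), a map equivalent to $R$ is M\"obius conjugate to it by a map fixing $0$ and $\infty$. This map preserves the basin of $\infty$, so it also fixes $1$.

2) Let $R'$ have the same lamination. By (T5), the rule $\phi_R(x)\mapsto\phi_{R'}(x)$, for periodic $x\in\partial\HH$, is an equivariant injection from all periodic points of $R$ to repelling or parabolic periodic points of $R'$. It fixes $\infty$. Both $R^{\circ2n}$ and $R'^{\circ2n}$ have $4^n-1$ finite fixed points with multiplicity, and for $R$ they are distinct. So those of $R'$ are all simple and all in the image. As this holds for every $n$, they are repelling.
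\end{proof}

For $p\in\Par_k$, let $h(p)$ be the \'Ecalle height of the free critical value. The function $h$ is continuous, and $\chi$ preserves it.

\begin{proposition}[Parabolic Arcs]\label{arcs}
1) The parabolic arcs are the components of the sets $\Par_k$. Each is open in $\Par_k$, is an equivalence class, and is mapped by $h$ homeomorphically onto $\R$.

2) On an arc, $\kappa$ is locally injective on the set $\{\kappa\ge1\}$. The set $\{\kappa\le1\}$ is the relative closure of the non-bifurcating sub-arc, and is either empty or a non-degenerate interval.

3) The restriction of $\chi$ to $\Hyp_{2k}$ extends to a homeomorphism $\xi$ between the sets $\Hyp_{2k}\cup(\Par_k\cap\{\kappa>1\})$ of the two families, and $\xi(a)$ is $L_0$-equivalent to $\chi(a)$.
\end{proposition}

\begin{proof}
1) Near a point of $\Par_k$ in the $a$-plane, all parameters are admissible (take $\epsilon=0$ in the proof of Lemma~\ref{perturb}). So those with $\delta\le0$ lie in $\CS$, and $\Par_k$ is locally the zero set of the real-analytic function $\delta$. This function is not identically zero, since Lemma~\ref{perturb} yields nearby parameters in $\Hyp_k$. Hence $\Par_k$ is locally a finite graph. By Lemma~\ref{cont}, this holds in $\CL$ too.

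For $R\in\Par_k$, let $R^t$ be the shear of $R$ with critical height $t$. By (T3), the Beltrami coefficients involved depend continuously on $(R,t)$ almost everywhere, so $R^t$ is continuous in $(R,t)$. Let $\gamma$ be a component of $\Par_k$. The sets $\{R^t:R\in\gamma\}$, $t\in\R$, are disjoint path-connected subsets of a graph. So all but countably many are points, and by continuity all are. Thus $t\mapsto R^t$ is the inverse of $h|_\gamma$. By (B), $\gamma$ is a whole equivalence class.

2) Local injectivity is part of Lemma~\ref{section}. That lemma and \eqref{tri} show that the non-bifurcating sub-arc is $\{\kappa<1\}$. The rest follows, because $\kappa$ has no local extremum with value at least $1$.

3) Let $a\in\Par_k$ with $\kappa(a)>1$. The images under $s$ of small half-disks about $m(a)$ are connected, shrink to $a$, and contain all points of $\Hyp_{2k}$ close enough to $a$. So the cluster set of $\chi|_{\Hyp_{2k}}$ at $a$ is non-empty and connected. By (A), its points are $L_0$-equivalent to $\chi(a)$, so they lie on the arc through $\chi(a)$. They have index $\kappa(a)$, because $\kappa=2\re\frac1{1-\lambda_1}$ on $\Hyp_{2k}$ and $\chi$ preserves multipliers. By 2), the cluster set is a single point $\xi(a)$. This defines a continuous extension of $\chi$, and the same argument applies to $\chi^{-1}$.
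\end{proof}

\section{Homeomorphism between The Models}\label{model_sec}

The spaces $X$, $Y$, $\overline{\CL}$ and $\CS\cup\mathcal I$ are compact, the last by \eqref{segment}. In each, $\cC$ is a proper open subset (consider $\overline z+1/\overline z+A$ as $A\searrow0$). Collapsing its complement thus gives the one-point compactification of $\cC$. So in Definition~\ref{model_def} we may start from $X$ and $Y$.

By a \emph{block} of $X$ or $Y$ we mean a periodically repelling class, the part $\{\kappa\le1\}$ of a parabolic arc, or the complement of $\cC$. The models are the quotients by the equivalence relation $\sim$ generated by collapsing the closure of each block.

\begin{lemma}\label{soft}
Let $F:X\to Y$ be a bijection that matches the blocks of $X$ with those of $Y$. Suppose that for each $(a,R)$ in the closure $\Gamma$ of its graph, $R$ and $F(a)$ are equal or lie in one block. Then $F$ induces a homeomorphism between the quotients.
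\end{lemma}

\begin{proof}
Let $a$ lie in the closure of a block $Z$. By compactness, $(a,R)\in\Gamma$ for some $R\in\overline{F(Z)}$, and then $F(a)\sim R$. So $F$ descends to the quotients. If $C\subset Y$ is closed and saturated, then $F^{-1}(C)$ is the projection of the compact set $\Gamma\cap(X\times C)$. So the induced map is continuous. The hypotheses also hold for $F^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We will take $F=\chi\circ\Theta$, where $\Theta$ slides points along the parabolic arcs.

\smallskip
\noindent\textbf{Step 1: On an arc.} Identify an arc $\gamma\subset X$ and its image $\chi(\gamma)$ with $\R$ by means of $h$. Let $I$ and $I'$ be their blocks. The pairs of $L_0$-equivalent heights form a set $E\subset\R^2$. By (A), $E$ is closed and has compact slices. By (B), if $(h,h')\in E$, then any two heights between $h$ and $h'$ form a pair in $E$. It follows that for pairs in $E$, $h\to\pm\infty$ if and only if $h'\to\pm\infty$.

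The homeomorphism $\xi:\R\setminus I\to\R\setminus I'$ has its graph in $E$. So it is increasing, and $I,I'$ are both empty, or are non-degenerate intervals unbounded at the same ends. Complete the graph of $\xi$ to a monotone curve by adding the graph of the nearest point projection $I\to I'$, together with vertical segments over the endpoints of $I$. This curve lies in $E$: the coordinates of an added point are equal, or lie between two corresponding endpoints of $I$ and $I'$. Small shears have small dilatation. So, approximating the added part by a strictly increasing graph, we extend $\xi$ to an increasing homeomorphism $\theta$ of $\R$ such that $h$ and $\theta(h)$ are always $2L_0$-equivalent.

\smallskip
\noindent\textbf{Step 2: Near the arcs.} Enumerate the parabolic arcs of $X$ as $\gamma_1,\gamma_2,\dots$. Give $\gamma_j\subset\Par_k$ a collar in the plane, with coordinates $(h,r)\in\R\times[-1,1]$ and $\gamma_j=\{r=0\}$. We take the collars so thin that
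\begin{itemize}
\item collars of arcs of the same period are disjoint;
\item each side of $\gamma_j$ lies in $\Hyp_k$ or misses $\Hyp_k\cup\Par_k$, according to the sign of $\delta$;
\item the distance from $(h,r)$ to $(h,0)$ is at most $1/(j+|h|)$.
\end{itemize}
On the part $C_j$ of the collar that lies in $\Hyp_k\cup\Par_k$, put
$$
\Theta(h,r)=\big((1-|r|)\,\theta(h)+|r|\,h,\ r\big),
$$
and let $\Theta$ be the identity on the rest of $X$. By the third condition, the sets $C_j$ of period $k$ form a locally finite family of closed subsets of $\Hyp_k\cup\Par_k$. So $\Theta$ is a homeomorphism of this set. By Lemma~\ref{cont}, $F=\chi\circ\Theta$ is a homeomorphism on it too. The map $F:X\to Y$ is a bijection that matches the blocks.

In either family, let $\mathcal O$ consist of the hyperbolic parameters and the points of parabolic arcs with $\kappa>1$. This set is open by \eqref{tri}. Near a parabolic point of $\mathcal O$, the maps $F^{\pm1}$ are continuous on $\{\delta\le0\}$, and they equal $\xi^{\pm1}$ on $\{\delta\ge0\}$. So $F$ is a homeomorphism between the two sets $\mathcal O$.

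\smallskip
\noindent\textbf{Step 3: The closure of the graph.} Let $a_n\to a$ and $F(a_n)\to R$. If $a$ or $R$ lies in $\mathcal O$, or if infinitely many $a_n$ lie in a compact part of one $C_j$, then $R=F(a)$ by Step~2. Assume that none of this happens.

Then there are $2L_0$-equivalent parameters $b_n,b_n'$ with $b_n-a_n\to0$ and $b_n'-\Theta(a_n)\to0$. Indeed, if $a_n$ lies in some $C_j$, project $a_n$ and $\Theta(a_n)$ to $\gamma_j$; otherwise take $b_n=b_n'=a_n$. Along a subsequence, $b_n'\to b'$ and $\chi(b_n')\to R'$. Apply (A) to the three sequences
$$
(b_n,\chi(b_n')),\qquad(b_n',\chi(b_n')),\qquad(\Theta(a_n),F(a_n)).
$$
We find that $\chi(a)$, $R'$, $\chi(b')$ and $R$ are all equivalent.

If $a\notin\CS$, then $R$ and $F(a)$ lie in the block $Y\setminus\CL$. If $a$ lies on a parabolic arc $\gamma$, then they lie in the block $\chi(\gamma)\setminus\mathcal O$. If $a$ has any other neutral cycle, then $R=\chi(a)=F(a)$ by Proposition~\ref{rigid}(1). In the remaining case all cycles are repelling, and $R$ and $F(a)=\chi(a)$ lie in one periodically repelling class by Proposition~\ref{rigid}(2). Lemma~\ref{soft} completes the proof.
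\end{proof}

\section{The Correspondences as Matings}\label{corr_sec}

For $a\in X$, the correspondence $\mathfrak C_a$ is defined by
$$
(u,v)\in\mathfrak C_a\iff\frac{f(v)-f(\iota_a(u))}{v-\iota_a(u)}=0.
$$
In the coordinate $(u-a)/(1-a)$, this is the correspondence $\widetilde{\sigma_a}^*$ of \cite{LLMM}. Put
$$
\widetilde T=f^{-1}(T_a^\infty),\qquad K^-=f^{-1}(K_a)\cap\overline{\Delta_a},\qquad K^+=f^{-1}(K_a)\setminus\Delta_a.
$$
The following is the detailed form of Theorem~\ref{thmB}.

\begin{theorem}[Mating Structure]\label{mating}
1) The sets $\widetilde T$ and $K^-\cup K^+$ are completely invariant under $\mathfrak C_a$.

2) On $\widetilde T$, the two branches of $\mathfrak C_a$ are conformally conjugate to $\tau\iota$ and $\tau^{-1}\iota$, which generate $\langle\iota,\tau\rangle\cong\Z/2\Z*\Z/3\Z$.

3) On $K^-$, one forward branch is hybrid conjugate to $\chi(a)$ on $K_{\chi(a)}$, and the other maps $K^-$ onto $K^+$. The set $K^+$ is forward invariant. The reflection $\iota_a$ exchanges $K^\pm$ and conjugates $\mathfrak C_a$ to its inverse, so it gives the corresponding description of the backward branches on $K^+$.
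\end{theorem}

\begin{proof}
By Lemma~\ref{psi_lem}, $\widetilde\psi_a:\HH\to\widetilde T$ conjugates $\iota$ to $\iota_a$, and maps the orbits of $\tau$ onto the fibers of $f$. This gives 1) and the conjugacy in 2). The maps $\tau^{\pm1}$ send the open right quadrant into the left one, and $\iota$ sends the left one to the right one. So the group is a free product, by the ping-pong lemma.

Since $\iota_a$ preserves $\widetilde T$, it exchanges $K^\pm$. Counted with multiplicity, each fiber of $f$ over $K_a$ has one point in $K^-$ and two in $K^+$. So both images of a point of $K^+$ lie in $K^+$. One image of $u\in K^-$ is the partner of $\iota_a(u)$ in $K^+$. The other is $(f|_{\overline{\Delta_a}})^{-1}\circ\sigma_a\circ f(u)$, and Theorem~\ref{straightening} applies to this branch. Finally, the defining equation is unchanged under $(u,v)\mapsto(\iota_a(v),\iota_a(u))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
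By Theorems~\ref{straightening} and~\ref{mating}, the parameter $a=\chi^{-1}(R)$ lies in $\CS$ and gives the required mating. Conversely, if $\mathfrak C_a$ is a mating with $R$, then $R$ is hybrid conjugate to the branch preserving $K^-$, and hence to $\sigma_a$. By Theorem~\ref{straightening}, $\chi(a)=R$.
\end{proof}

\end{document}
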